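\documentclass{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,stmaryrd,cmll}

\theoremstyle{plain}
\newtheorem*{notations}{Notations}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\sm}[1]{\llbracket #1 \rrbracket}
\newcommand{\eps}{\varepsilon}

\title{A tower of logarithmic height is necessary and sufficient\\ to characterize a MELL proof-net in the relational model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Carvalho proved that two points of the relational model characterize any cut-free proof-net of Multiplicative Exponential Linear Logic (MELL). For a net of size $n$, the size of his second point can be a tower of exponentials of height linear in $n$. We bring this height down to $O(\log n)$ and we show that height $\Omega(\log n)$ is necessary, however many points are used. The height is governed by the Strahler number of the tree of boxes rather than by its depth.
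\end{abstract}

A completeness theorem in the style of Friedman \cite{Friedman} says that a model identifies no more than the syntax does. In Linear Logic \cite{ll} this property is called \emph{injectivity}, and it is studied on the proof-nets of Danos and Regnier \cite{hilbert}. Tortora de Falco \cite{injectcoh} showed that it fails for the multiset based coherence semantics of MELL and conjectured that it holds for the relational model. The case without weakenings was settled in \cite{LPS}. De Carvalho then proved the full conjecture in \cite{dC16}, and extended his proof in \cite{dC18} to the Taylor expansions \cite{diffnets} of nets with cuts.

His theorem says more than injectivity. Let $R$ be a cut-free proof-structure (a \emph{PS}). Say that a subset of its interpretation $\sm{R}$ \emph{characterizes} $R$ if it is included in the interpretation of no other PS with the same conclusions. The theorem is that two points always characterize $R$: the \emph{$1$-point}, which takes one copy of every box, and a \emph{$k$-injective} point for a large $k$. One point is not enough in general \cite[Proposition~3.52]{dC18}.

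Such points play the role of a principal typing with non-idempotent intersection types, so one wants to know how large they have to be. The $1$-point is no larger than $R$. But a $k$-injective point gives different powers of $k$ to different occurrences of boxes, so $N$ occurrences of a box create at least $k^N$ occurrences of each box immediately inside it. Its size is therefore at least a tower whose height is the depth of $R$, and this depth can be linear in the size of $R$. Guerrieri, Pellissier and Tortora de Falco \cite{k=2} showed that two copies of each box are enough for \emph{connected} proof-structures. One could hope for an elementary bound in general.

We show that there is no such bound, and we determine the right height up to a constant factor. Let $R$ have $n$ ports and let $\rho$ be the Strahler number of its forest of boxes (Definition~\ref{def:rank}). This number is at most the depth of $R$ and at most $\log_2 n$; it is $1$ for a chain of nested boxes of any length.
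\begin{itemize}
\item Every PS is characterized by its $1$-point and one more point, whose size is at most a $(2\rho+3)$-fold exponential of $n$ (Theorem~\ref{thm:upper}). This is a tower of height $O(\log n)$. It is an elementary bound whenever $\rho$ is bounded, whatever the depth.
\item The number $2\rho+3$ in this statement is optimal up to an additive constant (Theorem~\ref{thm:sharp}).
\item Using more points, or other points, does not avoid the tower. There are two different proof-nets $R$ and $R'$ of size $n$ such that \emph{every} point of $\sm{R}\setminus\sm{R'}$ has size at least a tower of height $\log_5 n-O(1)$ (Theorem~\ref{thm:pair}).
\end{itemize}
The upper bound needs no correctness criterion. The lower bounds hold for sequent calculus proofs of one fixed sequent, without the MIX rule.

We do not use de Carvalho's theorem, but we borrow several of his ideas: pseudo-experiments and their partial expansions, ports recognized by their large arity, and the counting of isomorphic connected components in a large base. We present boxes by a tree, as in \cite{gluing}, so that pseudo-experiments are the thick subtrees of Boudes \cite{boudes}. The new difficulty is that our numbers of copies are too small to be free of linear relations with small coefficients. We exclude only the relations with few terms, and we prove that a net $R'\neq R$ having our point would yield such a short relation. The lower bounds rest on a theorem of Frankl and R\"odl \cite{FR}, which is the only external result we need.

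Section~\ref{sec:syntax} presents PS's as graphs with boxes. Section~\ref{sec:exp} defines the experiment that we use. Section~\ref{sec:step} recovers the net from its result, one rank at a time. Section~\ref{sec:lower} proves the lower bounds. The three technical proofs are given in full in the appendices.

\begin{notations}
We set $\exp_0(t)=t$ and $\exp_{k+1}(t)=2^{\exp_k(t)}$. The cardinality of a set $I$ is $|I|$. If $w$ is a function with values in $\Nat$, then $w(I)=\sum_{x\in I}w(x)$. In a rooted tree, $u\le v$ means that $u$ is $v$ or an ancestor of $v$.
\end{notations}

\section{Syntax}\label{sec:syntax}

A \emph{graph} is a finite set of vertices with named unary relations (\emph{colours}) and named binary relations (\emph{edges}). Two distinct vertices are \emph{neighbours} if some edge relates them, in either direction.

\begin{definition}
A \emph{boxed graph} $S$ is a graph with a set $B$ of vertices, called \emph{boxes}, and a map $o$ from the vertices to $B\cup\{\eps\}$; we call $o(v)$ the \emph{owner} of $v$. We require that
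\begin{itemize}
\item iterating $o$ from any vertex leads to $\eps$, so that $B\cup\{\eps\}$ is a tree with root $\eps$ and parent map $o$;
\item neighbours have comparable owners in this tree.
\end{itemize}
We write $S\simeq S'$ if there is a bijection preserving colours, edges, boxes and owners.
\end{definition}

Types are given by $A::=X\mid X^\perp\mid 1\mid\bot\mid A\otimes A\mid A\parr A\mid\oc A\mid\wn A$.

\begin{definition}
A \emph{PS} is a boxed graph whose vertices, called \emph{ports}, are coloured by types, whose boxes are the ports with a type of the form $\oc A$, and whose edges are \emph{wires} and \emph{axioms}, subject to the following conditions.
\begin{itemize}
\item A port either has exactly one outgoing wire, and is then a \emph{premise} of its target, or has none and is a \emph{conclusion}. Conclusions are owned by $\eps$ and are coloured by distinct names.
\item A port of type $A_1\otimes A_2$ or $A_1\parr A_2$ has a left premise of type $A_1$ and a right premise of type $A_2$. The three ports have the same owner.
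\item A port $b$ of type $\oc A$ has one premise. It has type $A$ and owner $b$.
\item A port $q$ of type $\wn A$ has any number of premises. They have type $A$ and owners $\ge o(q)$.
\item The other ports have no premise. The axioms partition the ports of atomic type into pairs with dual types and equal owners.
\end{itemize}
Isomorphism of PS's is written $R\equiv R'$. A \emph{proof-net} is a PS that comes from a sequent calculus proof.
\end{definition}

These are the typed cut-free PS's of \cite{dC16,dC18}, with atomic axioms. A box is identified with its main door, and the owner of a port is the innermost box that contains it.

\begin{definition}\label{def:rank}
A box without children has \emph{rank} $1$. If the largest rank of a child of $b$ is $r$, then $b$ has rank $r$ when exactly one child has rank $r$, and rank $r+1$ otherwise. The \emph{level} of $b$ is the number of its proper descendants having the same rank as $b$. The \emph{Strahler number} $\rho(S)$ is the largest rank of a box of $S$, or $0$ if there is no box. We say that $S$ is \emph{thin} if each box has at most one child.
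\end{definition}

See \cite{strahler} for the history of this parameter. The boxes of a given rank form disjoint chains, and the level of a box is its distance to the inner end of its chain. A box of rank $r\ge2$ and level $0$ has at least two children of rank $r-1$. Hence a box of rank $r$ has at least $2^r-2$ proper descendants, and a PS with $n\ge 1$ ports has Strahler number at most $\log_2n$.

We need two ways of turning boxes into ordinary vertices.

\begin{definition}
Let $D$ be a set of boxes of $S$ closed under descendants. Remove $D$ from $B$ and replace each owner that belongs to $D$ by its nearest ancestor outside $D$. We say that $D$ is
\begin{itemize}
\item \emph{marked} if, in addition, all the vertices whose owner has changed receive the same new colour;
\item \emph{frozen} if, instead, the elements of $D$ receive a new colour and each vertex whose owner has changed receives an edge, with a new name, to its former owner.
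\end{itemize}
\end{definition}

Both operations yield boxed graphs. Marking loses information. Freezing does not: the result determines $S$ up to isomorphism.

\section{Generic experiments and their expansions}\label{sec:exp}

\begin{definition}
A \emph{pseudo-experiment} $e$ of a boxed graph $S$ is a finite rooted tree with a map to $B\cup\{\eps\}$. A node sent to $u$ is a \emph{copy of $u$}. The root is a copy of $\eps$, and each child of a copy of $u$ is a copy of a child of $u$.

An \emph{occurrence} of a box $b$ is a pair $x=(b,c)$, where $c$ is a copy of $o(b)$; we say that $x$ \emph{lies in} $c$. The \emph{copies of $x$} are the children of $c$ that are copies of $b$, and the \emph{weight} $w(x)$ is their number. The rank and the level of $x$ are those of $b$.
\end{definition}

\begin{definition}
Let $D\subseteq B$ be such that $D\cup\{\eps\}$ is closed under ancestors. The \emph{partial expansion} $S[e,D]$ is the following boxed graph.
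\begin{itemize}
\item Its vertices are the pairs $(v,c)$, where $c$ is a copy of the greatest $u\in D\cup\{\eps\}$ such that $u\le o(v)$.
\item The vertex $(v,c)$ has the colours of $v$. An edge relates $(v,c)$ to $(v',c')$ when it relates $v$ to $v'$ and the copies $c,c'$ are comparable. Each occurrence of a box of $D$ also has a new colour that records its weight.
\item Its boxes are the vertices $(b,c)$ with $b\in B\setminus D$. The owner of $(v,c)$ is $(o(v),c)$ if $o(v)\in B\setminus D$, and $\eps$ otherwise.
\end{itemize}
The \emph{expansion} of $e$ is the graph $S[e]=S[e,B]$.
\end{definition}

The next fact follows directly from the definitions.

\begin{fact}\label{fact:partial}
If $S$ has at most $n$ vertices and $Y$ is the set of occurrences of boxes of $D$, then $S[e,D]$ has at most $n(1+w(Y))$ vertices. A box $(b,c)$ of $S[e,D]$ has the rank and the level of $b$. The copies of the boxes outside $D$ form a pseudo-experiment of $S[e,D]$, still written $e$, with the same weights and the same expansion; they can be chosen freely once the copies of the boxes of $D$ are given. Expanding $D$ commutes with marking or freezing boxes outside $D$.
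\end{fact}

We fix pairwise disjoint infinite sets of atoms $\sm{X}=\sm{X^\perp}$. The units are interpreted by $\{\ast\}$, the multiplicatives by cartesian products and the exponentials by finite multisets. A multiset at a type $\oc A$ is \emph{positive}.

If $R$ is a PS, the wires of $R[e]$ form a forest rooted at the conclusions. An \emph{experiment} of $R$ is a pseudo-experiment $e$ with a choice of an atom for each axiom of $R[e]$. Each port of $R[e]$ then has a value: the atom of its axiom, $\ast$, or the pair or multiset of the values of its premises. The \emph{result} is the family of the values of the conclusions, and $\sm{R}$ is the set of results. The \emph{size} of a result is the number of nodes of its syntax trees, which is the number of vertices of $R[e]$. A result is \emph{injective} if different axioms have different atoms. The \emph{$1$-point} of $R$ is the injective result with all weights $1$, which is unique up to the names of the atoms.

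\begin{lem}\label{lem:points}
If an experiment $e$ of $R$ and an experiment $e'$ of $R'$ have the same injective result, then $R[e]\simeq R'[e']$. If the $1$-point of $R$ belongs to $\sm{R'}$, then $R$ and $R'$ have the same number of ports.
\end{lem}

\begin{proof}
The forest of wires of either expansion is the syntax forest of the result. The axioms join the two leaves that carry the same atom, and the weights are the cardinalities of the positive multisets. For the $1$-point, all the weights of $e'$ are thus $1$, so $R'[e']$ has as many vertices as $R'$.
\end{proof}

We now choose the weights, first for thin graphs.

\begin{definition}\label{def:generic}
Let $e$ be a pseudo-experiment of a thin boxed graph and let $h\ge4$. Let $X_j$ be the set of occurrences of level $j$, and set
\[ s_j=1+\sum_{i>j}w(X_i),\qquad M_j=3h^2s_j. \]
A \emph{relation on $X_j$} is a function $d:X_j\to\{-h,\dots,h\}$ such that $\sum_xd(x)w(x)=0$. For a box $b$ and a copy $c^*$, the set of occurrences $(b,c)$ with $c\ge c^*$ is a \emph{block of $b$}. We say that $e$ is \emph{$h$-generic} if, for every $j$:
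\begin{itemize}
\item[(G1)] the weights in $X_j$ are positive multiples of $M_j$;
\item[(G2)] a relation on $X_j$ that is non-zero at no more than $h^2$ occurrences is zero;
\item[(G3)] if $b$ has level $j$ and a relation on $X_j$ is non-negative on the occurrences of $b$ outside some block of $b$, then its sum over this block is zero.
\end{itemize}
It is \emph{strongly $h$-generic} if, moreover, the only relation on $X_0$ is zero.
\end{definition}

Taking the root for $c^*$ in (G3), we see that every relation $d$ on $X_j$ satisfies
\begin{equation}\label{eq:sum}
\sum_{x\in X_j}d(x)=0.
\end{equation}

\begin{lem}\label{lem:exist}
Let $h,n\ge4$. A thin boxed graph with at most $h$ vertices, all of whose boxes have level less than $n$, has a strongly $h$-generic pseudo-experiment such that $h\,(1+\sum_jw(X_j))\le\exp_2(h^{7n})$.
\end{lem}

The proof is in Appendix~\ref{app:exist}. A whole chain of boxes thus costs two exponentials, instead of one for each box.

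\begin{definition}\label{def:adapted}
Let $e$ be a pseudo-experiment of a boxed graph $R$ with at most $n$ vertices, where $n\ge4$. For $0\le r\le\rho(R)$, let $Y_r$ be the set of occurrences of rank $>r$ and let $h_r=n(1+w(Y_r))$. Let $R_r$ be the partial expansion of the boxes of rank $>r$, and let $S_r$ be $R_r$ with its boxes of rank $<r$ frozen. Then $S_r$ is thin and has at most $h_r$ vertices. We say that $e$ is \emph{$n$-adapted} if, for each $r\ge1$, the copies of the boxes of rank $r$ form a strongly $h_r$-generic pseudo-experiment of $S_r$.
\end{definition}

\begin{lem}\label{lem:size}
There is an $n$-adapted pseudo-experiment $e$ of $R$ such that $R[e]$ has at most $\exp_{2\rho(R)+3}(n)$ vertices. The weights of any $n$-adapted pseudo-experiment are positive and pairwise distinct.
\end{lem}

\begin{proof}
Set $\rho=\rho(R)$ and apply Lemma~\ref{lem:exist} to $S_\rho,\dots,S_1$ in this order. We get $h_{r-1}\le\exp_2(h_r^{7n})$, hence $h_{r-1}^{8n}\le\exp_2(h_r^{8n})$. Since $h_\rho^{8n}=n^{8n}\le\exp_3(n)$, we have $h_0\le\exp_{2\rho+3}(n)$. Two weights with the same rank and level differ by (G2). By (G1), a weight exceeds all the weights of higher rank, and all those of the same rank and higher level.
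\end{proof}

We have $R_0=R[e]$ and $R_{\rho(R)}=R$. It remains to go from each $R_{r-1}$ to $R_r$.

\section{From $R_{r-1}$ to $R_r$}\label{sec:step}

\subsection{The ranks of the boxes}

Let $e$ be $n$-adapted and suppose that $R[e]\simeq R'[e']$. Since the weights are distinct and are recorded by colours, we identify each occurrence of $e$ with the occurrence of $e'$ that has the same weight. We assume nothing else about $e'$, so these weights could be placed in $R'$ in a quite different order. The first step is to restrict this freedom.

\begin{prop}\label{prop:ranks}
Let $R$ and $R'$ be boxed graphs with at most $n$ vertices. Let $e$ be an $n$-adapted pseudo-experiment of $R$ and let $e'$ be a pseudo-experiment of $R'$ such that $R[e]\simeq R'[e']$. Then every occurrence has the same rank and the same level in $e'$ as in $e$.
\end{prop}

The proof, in Appendix~\ref{app:ranks}, only counts occurrences. It treats the ranks in increasing order. Strong genericity first pins down the inner ends of the chains. Then, going from the outside to the inside, one finds at each level a relation with few terms, and (G2) makes it vanish.

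\subsection{The contents of the boxes}

\begin{prop}\label{prop:thin}
Let $S$ and $S'$ be thin boxed graphs with at most $h$ vertices. Let $e$ be an $h$-generic pseudo-experiment of $S$ and let $e'$ be a pseudo-experiment of $S'$ such that $S[e]\simeq S'[e']$. Assume that occurrences with equal weights have equal levels. Then
\begin{enumerate}
\item $S\simeq S'$;
\item the partial expansions of the boxes of level $\ge1$ in $S$ and in $S'$ are isomorphic, by an isomorphism that preserves the weights of the occurrences of level $0$.
\end{enumerate}
\end{prop}

The proof is in Appendix~\ref{app:thin}. The content of an innermost box is described by the vector of the multiplicities of its connected components. We compare the sums of the squared norms of these vectors on the two sides. An innermost box that has a parent box is its only child, so its norm is still visible after marking, and is known by induction. Only the innermost boxes without a parent box can contribute a difference, and there are at most $h$ of them. This again gives relations with few terms.

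\subsection{Injectivity}

\begin{prop}\label{prop:graphs}
Under the assumptions of Proposition~\ref{prop:ranks}, we have $R\simeq R'$.
\end{prop}

\begin{proof}
All the weights are positive, so every box has an occurrence. By Proposition~\ref{prop:ranks}, $\rho(R')=\rho(R)$, and the sets $Y_r$ and the numbers $h_r$ are the same for $e$ and $e'$. Define $R'_r$ and $S'_r$ from $e'$ as in Definition~\ref{def:adapted}. We have $R_0\simeq R'_0$.

Assume that $R_{r-1}\simeq R'_{r-1}$. By Fact~\ref{fact:partial}, freezing all the boxes of $R_{r-1}$ gives the expansion of $S_r$, and likewise for $R'$. Proposition~\ref{prop:thin} applies with $h=h_r$, its assumption on levels being given by Proposition~\ref{prop:ranks}. So $S_r\simeq S'_r$, and $R_r\simeq R'_r$ because freezing loses no information. For $r=\rho(R)$ this is the statement.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $R$ be a PS with at most $n$ ports, where $n\ge4$, and let $\rho\le\log_2n$ be its Strahler number. Let $\alpha$ be its $1$-point. There is a point $\beta\in\sm{R}$ of size at most $\exp_{2\rho+3}(n)$ such that, for every PS $R'$ with the same conclusions,
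\[ \{\alpha,\beta\}\subseteq\sm{R'}\iff R\equiv R'. \]
\end{theorem}

\begin{proof}
Let $\beta$ be an injective result of the pseudo-experiment $e$ of Lemma~\ref{lem:size}. If $\{\alpha,\beta\}\subseteq\sm{R'}$ then, by Lemma~\ref{lem:points}, $R'$ has at most $n$ ports and $R[e]\simeq R'[e']$ for some $e'$. We conclude by Proposition~\ref{prop:graphs}. The converse is clear.
\end{proof}

\begin{rem}
Proposition~\ref{prop:graphs} is about arbitrary boxed graphs. A cut is just one more edge between two ports with the same owner, and types are not used. So an untyped proof-structure with cuts is characterized by two terms of its Taylor expansion with the same bound on their size. This strengthens the invertibility theorem of \cite{dC18} in the same way.
\end{rem}

\section{Lower bounds}\label{sec:lower}

\subsection{Redistributing the weights}

All our examples are proofs of the sequent $\vdash1,\ \wn(\oc1\otimes\bot),\ \wn\bot$. A \emph{kind} $\kappa$ is a name with a \emph{content} $\partial\kappa$, which is a finite formal sum of previously defined kinds and of copies of a \emph{token} $\bullet$. With each such sum $\theta$ we associate a proof-net $\mathcal N(\theta)$:
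\begin{itemize}
\item $\mathcal N(0)$ is given by the rule for $1$ and two weakenings;
\item $\mathcal N(\theta+\bullet)$ is obtained from $\mathcal N(\theta)$ by the rule for $\bot$, a dereliction and a contraction;
\item for $\mathcal N(\theta+\kappa)$, we promote the conclusion $1$ of $\mathcal N(\partial\kappa)$, apply the rule for $\bot$ to $\mathcal N(\theta)$, form $\oc1\otimes\bot$, and end with a dereliction and contractions.
\end{itemize}
Every box has a kind, whose content lists the children of the box and the premises of $\wn\bot$ that it owns. There are three conclusions, four ports for each box and one port for each token. The result of an experiment consists of the multiset of all its weights and the total number of copies of tokens. In particular, the $1$-point only depends on the numbers of boxes and of tokens.

\begin{lem}\label{lem:retype}
Let $e$ be an experiment of $\mathcal N(\theta)$ and let $\tau(x)$ be the kind of the occurrence $x$. Assume that $\theta'$ and an assignment $\tau'$ of kinds to the occurrences satisfy
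\begin{equation}\label{eq:retype}
\sum_x\bigl(\tau'(x)-\tau(x)\bigr)=\theta'-\theta+\sum_xw(x)\bigl(\partial\tau'(x)-\partial\tau(x)\bigr)
\end{equation}
in the free abelian group on the kinds and $\bullet$. Then the result of $e$ belongs to $\sm{\mathcal N(\theta')}$.
\end{lem}

\begin{proof}
If $K$ is the number of copies of tokens in $e$, then $K\cdot\bullet+\sum_x\tau(x)=\theta+\sum_xw(x)\,\partial\tau(x)$. By \eqref{eq:retype}, the same equation holds for $\tau'$ and $\theta'$, with the same $K$. We build an experiment of $\mathcal N(\theta')$ by treating each kind before those that appear in its content. When we reach $\kappa$, the number of occurrences of kind $\kappa$ is the coefficient of $\kappa$ in $\theta'+\sum_xw(x)\,\partial\tau'(x)$, that is, $|\tau'^{-1}(\kappa)|$. We give them the weights of the elements of $\tau'^{-1}(\kappa)$. This experiment has the weights of $e$ and $K$ copies of tokens.
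\end{proof}

An \emph{$N$-tie} is a pair of disjoint sets $I,J$ with $|I|=|J|=N$ and $w(I)=w(J)$. We use the following case of a theorem of Frankl and R\"odl \cite{FR} (see also \cite[Theorem~2]{KL}): there is $\delta>0$ such that, if $d$ is even and $m/4<d<3m/4$, then any subset of $\{0,1\}^m$ with no two elements at Hamming distance exactly $d$ has at most $(2-\delta)^m$ elements.

\begin{lem}\label{lem:tie}
There is $\gamma\in(0,1]$ with the following property. If $N\ge1$, $Z$ is a finite set with $|Z|\ge3N$, and $w:Z\to\Nat$ has no $N$-tie, then $\max w-\min w\ge\max(N+1,2^{\gamma N})$.
\end{lem}

\begin{proof}
We may assume that $|Z|=3N$ and $\min w=0$. Let $W=\max w$. There cannot be $N$ disjoint pairs of elements of equal weight. Removing a maximal family of such pairs leaves at least $N+2$ distinct weights, so $W\ge N+1$.

Classify the subsets of $Z$ by their cardinality and their weight. Two subsets in the same class whose symmetric difference has $2N$ elements would give an $N$-tie. Hence $2^{3N}\le(3N+1)(3NW+1)(2-\delta)^{3N}$. So $W\ge2^{\gamma N}$ for some $\gamma>0$ and all large $N$. Since $W\ge2$, decreasing $\gamma$ covers the remaining values of $N$.
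\end{proof}

\subsection{Any number of points}

\begin{theorem}\label{thm:pair}
There is a constant $c$ such that, for every $k\ge c$, there are two proof-nets $R\not\equiv R'$ with the same $1$-point, Strahler number $k$ and at most $6\cdot5^k$ ports, such that every point of $\sm{R}\setminus\sm{R'}$ contains a positive multiset of cardinality at least $\exp_{k-c}(1)$.
\end{theorem}

\begin{proof}
For $a\in\{0,1,2\}$ we define kinds $K_j^a$ by
\[ \partial K_0^a=a\cdot\bullet,\qquad \partial K_{j+1}^a=aK_j^0+(5-2a)K_j^1+aK_j^2. \]
Set $\lambda_j=K_j^0-2K_j^1+K_j^2$ and $\lambda_{-1}=\bullet$, so that $\partial K_j^a-\partial K_j^1=(a-1)\lambda_{j-1}$. Let $\theta=5K_{k-1}^1$, $\theta'=\theta+\lambda_{k-1}$, $R=\mathcal N(\theta)$ and $R'=\mathcal N(\theta')$. Both nets have $(5^{k+1}-5)/4$ boxes, $5^k$ tokens and Strahler number $k$. By induction on $j$, the kinds $K_j^0,K_j^1,K_j^2$ describe pairwise non-isomorphic trees with tokens, so $R\not\equiv R'$.

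Let $e$ be an experiment of $R$ whose result is not in $\sm{R'}$, and let $Z_j$ be its set of occurrences of kind $K_j^1$. For $j=k-1,\dots,0$ we define $N_j\ge1$ with $|Z_j|\ge3N_j$, starting from $N_{k-1}=1$. Given $N_j$, let $I_j$ and $J_j$ be disjoint sets of $N_j$ heaviest and $N_j$ lightest elements of $Z_j$, and set $N_{j-1}=w(I_j)-w(J_j)$.

We claim that $Z_j$ has no $N_j$-tie. Otherwise, replace $(I_j,J_j)$ by such a tie. For all $i\ge j$, give the kind $K_i^2$ to the elements of $I_i$ and the kind $K_i^0$ to those of $J_i$, leaving the other kinds unchanged. The left side of \eqref{eq:retype} is $\sum_{i\ge j}N_i\lambda_i$. The right side is $\lambda_{k-1}+\sum_{i>j}N_{i-1}\lambda_{i-1}$, which is the same. This contradicts Lemma~\ref{lem:retype}.

Set $F(N)=\max(N+1,2^{\gamma N})$. By Lemma~\ref{lem:tie},
\[ N_{j-1}\ge\max_{Z_j}w-\min_{Z_j}w\ge F(N_j). \]
If $j>0$, we also have $|Z_{j-1}|\ge3w(I_j)\ge3N_{j-1}$, so the construction goes on. At $j=0$ we find a weight at least $F^k(1)$. Choose an integer $c\ge2/\gamma$ such that $\gamma F(N)/2\ge2^{\gamma N/2}$ for all $N\ge c$. Then $F^c(1)\ge c$, and so $F^k(1)\ge\exp_{k-c}(1)$.
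\end{proof}

A set that characterizes $R$ must meet $\sm{R}\setminus\sm{R'}$. Theorems~\ref{thm:upper} and~\ref{thm:pair} therefore give:

\begin{cor}
Let $\Phi(n)$ (resp.\ $\Phi_2(n)$) be the least $N$ such that every PS with at most $n$ ports is characterized by some set of points (resp.\ by two points) of size at most $N$. For some constant $c$ and all large $n$,
\[ \exp_{\lfloor\log_5n\rfloor-c}(1)\le\Phi(n)\le\Phi_2(n)\le\exp_{2\lfloor\log_2n\rfloor+3}(n). \]
So both functions are towers of height $\Theta(\log n)$.
\end{cor}

\subsection{The $1$-point and one more point}

The two exponentials that Theorem~\ref{thm:upper} spends on each rank are both needed.

\begin{theorem}\label{thm:sharp}
There is $t_0$ such that, for all integers $\rho\ge1$ and $t\ge t_0$, some proof-net $R$ with Strahler number $\rho$ and $O(3^\rho t^3)$ ports has the following property. If $\beta\in\sm{R}$ and the $1$-point of $R$ together characterize $R$, even only among proof-nets, then $\beta$ contains a positive multiset of cardinality at least $\exp_{2\rho-2}(t)$.
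\end{theorem}

\begin{proof}
Set $k=\rho-1$. For $1\le r\le k$ and $0\le i\le3$ we define kinds by
\[ \partial A_0=\bullet,\qquad\partial T_r^i=\bullet+iA_{r-1},\qquad\partial P_r=\bullet+T_r^0+T_r^1+T_r^2,\qquad\partial A_r=\bullet+P_r. \]
A box of kind $A_r$ has rank $r+1$ and $O(3^r)$ descendants. Let $R=\mathcal N(\theta)$, where
\[ \theta=(t^3+1)A_k+2\sum_{r=1}^k(P_r+T_r^2), \]
and let $e$ be an experiment with result $\beta$. We write $\kappa^+$ and $\kappa^-$ for new kinds with contents $\partial\kappa+\bullet$ and $\partial\kappa-\bullet$.

We first exclude three configurations in $e$. In each case we give $\tau'$ and $\theta'$ satisfying \eqref{eq:retype}. The net $\mathcal N(\theta')$ has as many boxes and tokens as $R$, so its interpretation contains both points. It differs from $R$: in (a) and (b) one of its boxes owns two tokens, and in (c) it has fewer outermost boxes isomorphic to a box of kind $P_r$.
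\begin{itemize}
\item[(a)] \emph{Two occurrences of the same kind $\kappa\in\{A_k,P_r,T_r^2\}$ have equal weights.} Give them the kinds $\kappa^+$ and $\kappa^-$, and take $\theta'=\theta+\kappa^++\kappa^--2\kappa$.

\item[(b)] \emph{An occurrence $x$ of kind $T_r^2$ has weight $N$, and the occurrences of kind $A_{r-1}$ have an $N$-tie $(I,J)$.} Give $x$ a new kind $U$ with content $\bullet+A_{r-1}^++A_{r-1}^-$. Give the kind $A_{r-1}^+$ to $I$ and $A_{r-1}^-$ to $J$, and take $\theta'=\theta+U-T_r^2$.

\item[(c)] \emph{Two occurrences $x,y$ of kind $P_r$ have weights $p<q$, the occurrences of kind $T_r^2$ have a $q$-tie $(I,J)$, and $J$ contains a $(q-p)$-tie $(I',J')$.} Give $x$ and $y$ new kinds $U$ and $V$ with contents $\bullet+3T_r^1$ and $\bullet+2T_r^0+T_r^3$. Give the kind $T_r^3$ to $I$, $T_r^0$ to $J'$ and $T_r^1$ to $J\setminus(I'\cup J')$. Take $\theta'=\theta+U+V-2P_r$. The coefficient of $A_{r-1}$ on the right of \eqref{eq:retype} is $w(I)-w(J)+w(I')-w(J')=0$, and both sides are equal to
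\[ U+V-2P_r+(q-p)T_r^0+(2p-q)T_r^1-(p+q)T_r^2+qT_r^3. \]
\end{itemize}

Let $a_r$ be the largest weight of kind $A_r$. By (a), $a_k\ge t^3$. Let $r\ge1$ and assume that $a_r\ge t_0^3$, with $t_0$ large. There are $m\ge a_r$ occurrences of kind $P_r$, and their weights are distinct. Let $N$ be the second largest weight of kind $T_r^2$. Consider the intervals $[(3/2)^i,(3/2)^{i+1})$ for $i\in\Nat$.
\begin{itemize}
\item Suppose that each interval contains fewer than $\sqrt m$ weights of kind $P_r$. Then one of these weights is at least $(3/2)^{\sqrt m-2}$. There are at least that many occurrences of kind $T_r^2$, so (a) gives $N\ge(3/2)^{\sqrt m-2}-2$.
\item Otherwise, take an interval containing at least $\sqrt m$ such weights, and let $p$ and $q$ be the least and the greatest of them. Then $\sqrt m-1\le q-p\le q/3$. Apart from the heaviest one, there are at least $p\sqrt m-1\ge3q$ occurrences of kind $T_r^2$. By (c), either they have no $q$-tie, or some $q$ of them have no $(q-p)$-tie. In both cases Lemma~\ref{lem:tie} gives $N\ge2^{\gamma(\sqrt m-1)}$.
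\end{itemize}
Two occurrences of kind $T_r^2$ have weight at least $N$, so there are at least $4N$ occurrences of kind $A_{r-1}$. By (b) and Lemma~\ref{lem:tie}, $a_{r-1}\ge2^{\gamma N}$. Since $N$ is at least exponential in $\sqrt{a_r}$, we get $a_{r-1}^{1/3}\ge\exp_2(a_r^{1/3})$ if $t_0$ is large enough. By induction, $a_0\ge\exp_{2k}(t)$.
\end{proof}

\begin{rem}
For the $1$-point and one more point, the number of exponentials is thus $2\rho+O(1)$. For arbitrary sets of points we only place it between $\rho-O(1)$ and $2\rho+O(1)$, and we do not determine the constant in front of $\log n$. Our lower bounds concern characterization by points of $\sm{R}$: Theorem~\ref{thm:pair} makes no claim about $\sm{R'}\setminus\sm{R}$.
\end{rem}

\appendix

\section{Proof of Lemma~\ref{lem:exist}}\label{app:exist}

We choose the weights by decreasing level. When we reach level $j$, the $s_j$ copies of $\eps$ and of the boxes of level $>j$ have been built, so $X_j$ is known. Set $z=hs_j$, so that $|X_j|\le z$. Let $\iota:X_j\to\{1,\dots,z\}$ be injective.

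\paragraph{Level $j\ge1$.} Number the existing copies from $1$ to $s_j$. For $x=(b,c)\in X_j$ and $0\le i<h$, let $t_i(x)$ be the number of the copy $\le c$ at distance $i$ from the root, or $0$ if there is none. Let $\mathbf 1_b$ be the indicator function of the occurrences of $b$. List as $f_0=1,f_1,f_2,\dots$ the functions
\[ \iota^\ell\quad(0\le\ell<h^2),\qquad\quad\mathbf 1_b,\ \ \mathbf 1_b\,t_i,\ \ \mathbf 1_b\,t_i^2\quad(b\text{ of level }j,\ 0\le i<h). \]
There are at most $4h^2$ of them, with values between $0$ and $z^{h^2}$. We set
\[ L=z^{h^2+3},\qquad w(x)=M_j\sum_kf_k(x)L^k. \]
Condition (G1) holds. Let $d$ be a relation on $X_j$. The integers $\sum_xd(x)f_k(x)$ have absolute value at most $hz\cdot z^{h^2}<L$, and the first non-zero one would be a multiple of $L$. So they are all zero.

The functions $\iota^\ell$ give (G2) by the classical Vandermonde argument: the vectors $(\iota(x)^\ell)_{\ell<h^2}$ of at most $h^2$ different occurrences are linearly independent. For (G3), a non-empty block of $b$ is the set of the occurrences of $b$ such that $t_i(x)=t$, for some $i$ and $t$. We have
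\[ \sum_xd(x)\,\mathbf 1_b(x)\,(t_i(x)-t)^2=0. \]
If $d$ is non-negative on the other occurrences of $b$, it therefore vanishes on them. Then $\sum_xd(x)\mathbf 1_b(x)=0$ says that its sum over the block is zero.

The next value of $z$ is $hs_{j-1}=z+h\,w(X_j)\le z+3h^2z^2L^{4h^2}\le z^{5+4h^2(h^2+3)}\le z^{h^6}$.

\paragraph{Level $0$.} The value of $z$ starts at $h$, so now $z\le h^{h^{6n}}$. We set $w(x)=M_0(h+1)^{\iota(x)}$. Then (G1) holds. The first non-zero value of a relation, in the order given by $\iota$, would be a multiple of $h+1$. So the only relation is zero, which also gives (G2) and (G3). Finally,
\[ h\Bigl(1+\sum_jw(X_j)\Bigr)\le z+3h^2z^2(h+1)^z\le2^{z^3}\le\exp_2(h^{7n}).\qquad\qed \]

\section{Proof of Proposition~\ref{prop:ranks}}\label{app:ranks}

Let $\pi(x)$ and $\pi'(x)$ be the boxes of $R$ and $R'$ of which $x$ is an occurrence. Let $f$ be a function on the boxes of both graphs. For a box or a root $u$, let $f^+(u)$ be the sum of $f$ over the children of $u$. Set $\Delta f(x)=f(\pi'(x))-f(\pi(x))$. Exactly one occurrence of each child of $u$ lies in each copy of $u$, so $\sum_xf(\pi(x))=f^+(\eps)+\sum_xw(x)f^+(\pi(x))$. The same holds in $R'$, whose root we write $\eps'$. Hence
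\begin{equation}\label{eq:count}
\sum_x\Delta f(x)=f^+(\eps')-f^+(\eps)+\sum_xw(x)\,\Delta f^+(x).
\end{equation}

We argue by induction on the rank. Fix $r\ge1$ and assume the statement for the occurrences that have rank $<r$ in $e$; call them \emph{low}. Set $Y=Y_r$ and $h=h_r\ge n$. Let $X_j$ be the set of the occurrences that have rank $r$ and level $j$ in $e$, and let $s_j$ and $M_j$ be as in Definition~\ref{def:generic}. We write $X_{>j}$ and $X_{\ge j}$ for the corresponding unions. At most $n$ occurrences lie in each copy, so
\begin{equation}\label{eq:sizes}
|Y|\le h,\qquad|X_j|\le w(X_{j+1})+h,\qquad|Y\cup X_{\ge j}|\le n\bigl(1+w(Y)+w(X_{>j})\bigr)\le hs_j.
\end{equation}

\begin{lem}\label{lem:transfer}
Let $f$ and $f^+$ take their values in $\{0,\dots,n\}$, and let $\Delta f$ and $\Delta f^+$ vanish on the low occurrences. Let $i\in\Nat$. If $\sum_{x\in X_j}\Delta f(x)=0$ for all $j<i$, then $\Delta f^+$ is a relation on $X_j$ for all $j\le i$.
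\end{lem}

\begin{proof}
Set $D_j=\sum_{x\in X_j}w(x)\Delta f^+(x)$ and suppose that $j\le i$ is the least index with $D_j\ne0$. By \eqref{eq:sizes}, the left side of \eqref{eq:count} has absolute value at most $n|Y\cup X_{\ge i}|\le nhs_j$. The right side differs from $D_j$ by at most $n(1+w(Y)+w(X_{>j}))\le hs_j$. So $|D_j|\le(n+1)hs_j<M_j$. This is impossible, since $M_j$ divides $D_j$.
\end{proof}

Call a box \emph{high} if its rank is at least $r$. A box that is an ancestor of a high box is high. Let $g_i(u)$ be the number of high boxes $\ge u$ at distance $i$ from $u$, so that $g_{i+1}=g_i^+$. For $x\in X_j$ we have $g_j(\pi(x))=1$ and $g_{j+1}(\pi(x))=0$. For a low $x$, all the $g_i$ vanish at $\pi(x)$ and at $\pi'(x)$.

\paragraph{Step 1: $\pi'(x)$ is high for every $x\in X_0$.} This is trivial if $r=1$. Otherwise, let $f$ be the indicator function of the boxes of rank $\ge r-1$. At a box of rank $<r$, the value of $f^+$ is $1$ if the box has rank $r-1$ and positive level, and $0$ otherwise. So $\Delta f$ and $\Delta f^+$ vanish on the low occurrences. By Lemma~\ref{lem:transfer} with $i=0$, $\Delta f^+$ is a relation on $X_0$. It is zero by strong genericity. Thus $\pi'(x)$, like $\pi(x)$, has at least two children of rank $\ge r-1$, and it is high.

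\paragraph{Step 2: for $j\le i$, $\Delta g_i$ is a relation on $X_j$.} For $i=0$ this follows from Step 1. If it holds for $i-1$, then \eqref{eq:sum} and Lemma~\ref{lem:transfer}, with $f=g_{i-1}$, give it for $i$.

In particular, by \eqref{eq:sum}, the non-negative numbers $g_{j+1}(\pi'(x))$, for $x\in X_j$, have sum zero. So they are all zero. Let $X'_j$ be the set of all the occurrences $x$ such that $g_j(\pi'(x))>0$ and $g_{j+1}(\pi'(x))=0$. These sets are pairwise disjoint, and we have just shown that $X'_j\subseteq Y\cup X_{\ge j}$. If $x\in X'_{j+1}$, some child of $\pi'(x)$ has its occurrences in $X'_j$, and one of them lies in each copy of $x$. Hence
\begin{equation}\label{eq:slots}
|X'_j|\ge w(X'_{j+1}).
\end{equation}

\paragraph{Step 3: $X_j\subseteq X'_j\subseteq X_j\cup Y$.} We use decreasing induction on $j$; for large $j$ both $X_j$ and $X'_j$ are empty. Assume that $X_i\subseteq X'_i$ for all $i>j$. Then $X'_j\subseteq X_j\cup Y$. By \eqref{eq:sizes} and \eqref{eq:slots}, $|X'_j|\ge w(X_{j+1})\ge|X_j|-h$, and so $|X_j\setminus X'_j|\le2h$.

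The relation $\Delta g_j$ is equal to $-1$ on $X_j\setminus X'_j$ and is non-negative on the rest of $X_j$. Its sum is zero by \eqref{eq:sum}, so it is non-zero at no more than $4h\le h^2$ occurrences. By (G2) it is zero. Hence $X_j\subseteq X'_j$.

\paragraph{Step 4: for $x\in X_j$, $\pi'(x)$ has at most one high child.} For $j=0$ it has none. Let $j>0$ and suppose that, besides the child used for \eqref{eq:slots}, it has another high child. The occurrences of this child belong to some $X'_i$. The $w(x)$ of them that lie in copies of $x$ were not counted in \eqref{eq:slots}, so
\[ |X'_i|\ge w(X_{i+1})+w(x)\ge|X_i|-h+3h^2>|X_i|+|Y|. \]
This contradicts Step 3.

\paragraph{Step 5: for $x\in X_j$, $\pi'(x)$ has rank $r$ and level $j$.} If $j=0$, this box is high and has no high child, so it has rank $r$ and level $0$. If $j>0$, it has exactly one high child. This child has at least $w(x)>|Y|$ occurrences, all in $X'_{j-1}\subseteq X_{j-1}\cup Y$. So one of them is in $X_{j-1}$ and, by induction on $j$, the child has rank $r$ and level $j-1$. The other children have rank $<r$. Hence $\pi'(x)$ has rank $r$ and level $j$. \qed

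\section{Proof of Proposition~\ref{prop:thin}}\label{app:thin}

We prove both statements by induction on the number of levels of $S$. If $S$ has no box, there is no occurrence, so $S'$ has no box either and there is nothing to prove.

Otherwise, let $T$ and $T'$ be the partial expansions of the boxes of level $\ge1$. Their boxes are the elements of $X_0$, all owned by $\eps$. Each has at most $hs_0<M_0$ vertices. We write $\pi(x)$ and $\pi'(x)$ for the boxes of $S$ and $S'$ of which $x$ is an occurrence. The superscripts ${\sf m}$ and ${\sf f}$ denote the marking and the freezing of the boxes of level $0$. Without their copies of these boxes, $e$ and $e'$ are pseudo-experiments of $S^{\sf m}$ and $S'^{\sf m}$, with expansions $T^{\sf m}$ and $T'^{\sf m}$. The same holds for ${\sf f}$. All the levels decrease by one, and the pseudo-experiment induced by $e$ is still $h$-generic. We shall use the induction hypothesis once after marking and once after freezing.

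\paragraph{Step 1: connected components.} Let $C$ consist of $X_0$ and of the vertices of $T$ that are owned by $\eps$ and have a neighbour owned by a box. Define $C'$ in $T'$ in the same way. We also view $C$ as a set of vertices of $S[e]$, which is the expansion of $T$. There, the elements of $X_0$ are recognized by their weights, the other elements of $C$ have at least $M_0$ neighbours, and the vertices outside $C$ have fewer than $M_0$. The same holds for $C'$. So the isomorphism $S[e]\simeq S'[e']$ maps $C$ onto $C'$, and we identify these two sets through it.

A \emph{piece} is a connected component of $T\setminus C$ or of $T'\setminus C$. All the vertices of a piece have the same owner. Two pieces $P$ and $P'$ are \emph{twins} if the graphs induced on $C\cup P$ and $C\cup P'$ are isomorphic by a map that is the identity on $C$. For a class $q$ of twins and $x\in X_0\cup\{\eps\}$, let $a_q(x)$ and $a'_q(x)$ be the numbers of pieces of class $q$ owned by $x$ in $T$ and in $T'$. Counting the components of class $q$ in $S[e]\setminus C$ and in $S'[e']\setminus C$ gives
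\[ a_q(\eps)+\sum_{x\in X_0}w(x)a_q(x)=a'_q(\eps)+\sum_{x\in X_0}w(x)a'_q(x). \]
The weights are multiples of $M_0$, and $a_q(\eps),a'_q(\eps)<M_0$. So $a_q(\eps)=a'_q(\eps)$. A box owns at most $h$ vertices, so $d_q=a'_q-a_q$ is a relation on $X_0$.

\paragraph{Step 2: sums of squares.} By \eqref{eq:sum}, $T$ and $T'$ have the same total number of pieces of class $q$ inside boxes. Match these pieces with each other, match the pieces of class $q$ owned by $\eps$ with each other, and take the identity on $C$. This gives $T^{\sf m}\simeq T'^{\sf m}$, so the induction hypothesis applies to $S^{\sf m}$ and $S'^{\sf m}$.

For a set $A$ of vertices of a graph, say that two components of the graph induced on $A$ are \emph{alike} if some bijection between them, extended by the identity outside $A$, is an isomorphism of induced graphs. Let $E(A)$ be the number of ordered pairs of alike components, equal components included. It only depends on the graph induced on $A$ and on the edges between $A$ and its neighbours. For a box $b$ of level $0$, set $E(b)=E(o^{-1}(b))$. In a partial expansion, each copy of $o^{-1}(b)$ is attached to exactly one copy of each of its outside neighbours, in the same way as the original. So it has the same value of $E$, and marking does not change this value. In particular, for $x\in X_0$,
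\[ \sum_qa_q(x)^2=E(\pi(x)),\qquad\sum_qa'_q(x)^2=E(\pi'(x)). \]

Let $y\in X_1$, and let $b_y$ and $b'_y$ be the only children of $\pi(y)$ and $\pi'(y)$. The second statement of the induction hypothesis gives an isomorphism between the partial expansions of $S^{\sf m}$ and $S'^{\sf m}$ whose boxes are the elements of $X_1$. It sends $y$ to $y$, because the weights are distinct. The marked vertices owned by $y$ form a copy of $o^{-1}(b_y)$ on one side and a copy of $o^{-1}(b'_y)$ on the other. Hence $E(b_y)=E(b'_y)$.

Now $\sum_{x\in X_0}E(\pi(x))$ is $\sum_{y\in X_1}w(y)E(b_y)$ plus the sum of the $E(b)$ over the boxes $b$ of level $0$ owned by $\eps$ in $S$. These boxes own at most $h$ vertices altogether, so this last sum lies between $0$ and $h^2$. The same holds in $S'$. Therefore
\begin{equation}\label{eq:energy}
\sum_q\sum_{x\in X_0}\bigl(a'_q(x)^2-a_q(x)^2\bigr)\le h^2.
\end{equation}

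\paragraph{Step 3: $\sum_{x\in X_0}a_q(x)d_q(x)=0$ for every $q$.} It is enough to prove this for the sum over the occurrences of one box $b$ of $S$. We may assume that $a_q(x_0)>0$ for some $x_0=(b,c_0)$. All the pieces of class $q$ have the same neighbours in $C$. In $T$, these neighbours have the form $(v,c_1)$ with $c_1\le c_0$. Let $c^*$ be the greatest of these copies $c_1$, or the root if there is no neighbour.

Let $x=(b,c)$. If $c\not\ge c^*$, no piece owned by $x$ has these neighbours, so $a_q(x)=0$. If $c\ge c^*$, then $c$ and $c_0$ have the same ancestors up to $c^*$. The bijection $(v,c_0)\mapsto(v,c)$ between the vertices owned by $x_0$ and by $x$ then matches the pieces of class $q$, so $a_q(x)=a_q(x_0)$.

Thus $a_q$ is constant on a block of $b$ and is zero on the other occurrences of $b$, where $d_q=a'_q\ge0$. By (G3), the sum of $d_q$ over the block is zero, as required.

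\paragraph{Step 4: conclusion.} Since $d_q^2=a_q'^2-a_q^2-2a_qd_q$, Step 3 and \eqref{eq:energy} give
\[ \sum_q\sum_{x\in X_0}d_q(x)^2\le h^2. \]
So each $d_q$ is non-zero at no more than $h^2$ occurrences, and it is zero by (G2). We can now match the pieces of $T$ with twin pieces of $T'$ that have the same owner. Together with the identity on $C$, this is an isomorphism $T\simeq T'$ that fixes $X_0$, which proves the second statement.

It follows that $T^{\sf f}\simeq T'^{\sf f}$. The first statement of the induction hypothesis gives $S^{\sf f}\simeq S'^{\sf f}$, and hence $S\simeq S'$. \qed

\end{document}
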